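\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Erd\H os--Faudree--S\'os conjecture\\ on induced subgraphs of Ramsey graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on $n$ vertices is \emph{$C$-Ramsey} if all its cliques and independent sets have fewer than $C\log_2 n$ vertices. Confirming a conjecture of Erd\H os, Faudree and S\'os, Kwan and Sudakov showed that the induced subgraphs $H$ of such a graph realise $\Omega(n^{5/2})$ different pairs $(v(H),e(H))$. We give a short proof of this theorem. It uses only the Erd\H os--Szemer\'edi density theorem, the Erd\H os--Littlewood--Offord inequality, and first and second moments.
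\end{abstract}

\section{Introduction}

Call a set of vertices \emph{homogeneous} if it is a clique or an independent set. By theorems of Erd\H os and Szekeres~\cite{ES35} and Erd\H os~\cite{Erd47}, the largest homogeneous set that can be guaranteed in an $n$-vertex graph has size of order $\log n$. An $n$-vertex graph is \emph{$C$-Ramsey} if all its homogeneous sets have size less than $C\log_2 n$.

The known examples of such graphs come from the probabilistic method, and much work has gone into showing that every Ramsey graph shares some features of a random graph. Erd\H os and Szemer\'edi~\cite{ES72} proved that a Ramsey graph can be neither very sparse nor very dense. Pr\"omel and R\"odl~\cite{PR99} found in it induced copies of all graphs of some logarithmic order, and Shelah~\cite{She98} found exponentially many non-isomorphic induced subgraphs.

Erd\H os, Faudree and S\'os (see~\cite{Erd92}) asked how many induced subgraphs can be told apart just by counting vertices and edges. Writing
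\[
\Psi(G)=\{(|U|,e(U)):U\subseteq V(G)\},
\]
they conjectured that $|\Psi(G)|=\Omega(n^{5/2})$ for $C$-Ramsey graphs $G$. Random graphs show that this order cannot be improved. Alon and Kostochka~\cite{AK09} obtained the exponent $2$, Alon, Balogh, Kostochka and Samotij~\cite{ABKS09} raised it to $2.369$, and Kwan and Sudakov~\cite{KS19} proved the conjecture.

\begin{thm}\label{thm:main}
For every $C>0$ there is $\gamma>0$ such that $|\Psi(G)|\ge\gamma n^{5/2}$ for all $n$-vertex $C$-Ramsey graphs $G$.
\end{thm}

A parallel line of work counts the possible numbers of edges without regard to the number of vertices~\cite{NST,KS20,LP}. It led to the proof of the Erd\H os--McKay conjecture by Kwan, Sah, Sauermann and Sawhney~\cite{KSSS}. Their anticoncentration theorem for random sets of a given size, applied directly, gives only $|\Psi(G)|=\Omega(n^2)$. To our knowledge, the argument in~\cite{KS19} is the only earlier proof of Theorem~\ref{thm:main}.

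Here we give a considerably simpler proof, which quotes only two classical results (Theorems~\ref{thm:ES} and~\ref{thm:ELO}). Section~\ref{sec:discussion} explains the approach and what it owes to earlier papers. Section~\ref{sec:tools} contains the tools, Section~\ref{sec:proof} the proof, and Section~\ref{sec:concluding} two closing remarks.

\subsection{Notation and basic definitions}

We write $e(U)$ for the number of edges inside a vertex set $U$, and $e(U,W)$ for the number joining two disjoint sets $U$ and $W$. The neighbourhood of $v$ is $N(v)$, and we put $N_U(v)=N(v)\cap U$ and $d_U(v)=|N_U(v)|$. Let
\[
\Psi(\ell,G)=\{e(U):U\subseteq V(G),\ |U|=\ell\},
\]
so that $|\Psi(G)|=\sum_\ell|\Psi(\ell,G)|$. We also write $[m]=\{1,\dots,m\}$ and $x_+=\max\{x,0\}$. A \emph{uniformly random subset} of a set contains each element independently with probability $1/2$.

From now on $C$ is fixed and $G$ is an $n$-vertex $C$-Ramsey graph. Constants in asymptotic notation depend only on $C$. We assume that $n$ is large in terms of $C$; since $|\Psi(G)|\ge1$, smaller $n$ are covered by decreasing $\gamma$.

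\section{Discussion and main ideas of the proof}\label{sec:discussion}

We want $|\Psi(\ell,G)|=\Omega(n^{3/2})$ for many orders $\ell$. As in~\cite{AK09,ABKS09,KS19}, we move between $\ell$-sets by \emph{switches}, each of which replaces one vertex by another.

Kwan and Sudakov work on three scales. They first switch between two sets whose edge counts differ by $\Omega(n^{3/2})$, and select $\Omega(\sqrt n)$ intermediate sets with counts $\Omega(n)$ apart. Near these, a second round of switching gives $\Omega(\sqrt n)$ counts that are $\Omega(\sqrt n)$ apart. Finally, anticoncentration fills in a constant fraction of the remaining gaps. The edge count may rise and fall along each switching sequence, so well-separated subsequences must be extracted and then protected from later random choices. Making the scales compatible requires a hypergraph matching, found with the sunflower lemma, whose degrees are tracked along the whole sequence.

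We use a single switching sequence $W_0,\dots,W_\tau$ of linear length, together with a uniformly random subset $X$ of a separate set $R$. The sequence is built so that $e(W_t\cup X)$ goes \emph{up} by $\Omega(\sqrt n)$ at every step, apart from errors of small total size. Around each $e(W_t\cup X)$, one further switch inside $R$ gives $\Omega(\sqrt n)$ values on average, in a window shorter than a step. The windows hardly overlap, so we can simply add up these expectations. No subsequence is extracted, and no outcome of $X$ is ever fixed.

The sequence comes from the following observation (Lemma~\ref{lem:chain}). Every quadratic function on the subsets of $[m]$ with bounded quadratic coefficients is almost nondecreasing along some chain of length at least $m/3$, although we cannot say whether the chain adds elements or deletes them. We apply this to pairs of vertices $(a_i,b_i)$ for which $d_D(b_i)-d_D(a_i)=\Omega(\sqrt n)$, where $D$ is a fixed set. The function is the expected edge count when one vertex is taken from each pair and \emph{edges to $D$ have weight $1/2$}. If the chain switches from $a_i$ to $b_i$, we round this weight up to $1$ by including $D$ in our sets. If it switches from $b_i$ to $a_i$, we round it down to $0$ by leaving $D$ out. Either way, the rounding adds $\Omega(\sqrt n)$ to every step.

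Lemma~\ref{lem:chain} and this way of using it are the new part of the proof. The other ingredients are adapted from earlier work, and we prove them in full. Lemma~\ref{lem:rich} and its proof are essentially the richness lemma of Kwan and Sudakov~\cite[Lemma~4]{KS20}, which builds on~\cite{BS07,PR99,She98}. The set $D$ comes from the distinct-degrees argument of Bukh and Sudakov~\cite{BS07}, as in~\cite[Section~4.1]{KS19}; that section also chooses between two sizes for an auxiliary set. The local estimate (Lemma~\ref{lem:local}) is a variant of the ``pair-matching'' argument of Long and Ploscaru~\cite{LP}. Behind it are the use of vertices of nearly equal degree by Narayanan, Sahasrabudhe and Tomon~\cite{NST} and the use of pairs of vertices in~\cite{KS20}.

\section{Basic tools}\label{sec:tools}

\subsection{Diverse neighbourhoods in Ramsey graphs}

The Ramsey property enters only through the Erd\H os--Szemer\'edi theorem~\cite{ES72}.

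\begin{thm}\label{thm:ES}
For every $K>0$ there is $\alpha>0$ such that, for all sufficiently large $N$, every $N$-vertex $K$-Ramsey graph has between $\alpha\binom N2$ and $(1-\alpha)\binom N2$ edges.
\end{thm}

Put $s=\lceil n^{1/3}\rceil$. Any set of at least $s$ vertices of $G$ induces a $3C$-Ramsey graph. Hence we can fix an integer $q=q(C)\ge2$ such that, with $\eps=1/q$,
\begin{equation}\label{eq:dense}
\text{every set $S$ with $|S|\ge s$ spans at least $2\eps|S|^2$ edges in each of $G$ and $\overline G$.}
\end{equation}
The parameters $s$ and $\eps$ keep these meanings throughout.

A vertex $v$ \emph{splits} a set $T$ if $\eps|T|\le d_T(v)\le(1-\eps)|T|$. A set $R$ is \emph{rich} if every $T\subseteq R$ with $|T|\ge\eps^2|R|$ is split by all but at most $2s$ vertices of $R$.

\begin{lem}\label{lem:rich}
Let $\beta=(\eps^2/4)^{2q}$. Every set $V_0$ of at least $\sqrt n$ vertices has a rich subset of size at least $\beta|V_0|$.
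\end{lem}

\begin{proof}
Suppose not. For $i=1,\dots,2q$ we find disjoint sets $S_i,V_i\subseteq V_{i-1}$ and a graph $G_i\in\{G,\overline G\}$ such that $|S_i|=s$, $|V_i|\ge(\eps^2/4)|V_{i-1}|$, and each vertex of $V_i$ has at most $2\eps s$ neighbours in $S_i$ in the graph $G_i$.

At step $i$ we have $|V_{i-1}|\ge\beta|V_0|$, so $V_{i-1}$ is not rich. Thus there is $T\subseteq V_{i-1}$ with $|T|\ge\eps^2|V_{i-1}|$ which more than $2s$ vertices of $V_{i-1}$ fail to split. For a suitable $G_i\in\{G,\overline G\}$, some $s$ of these vertices each have fewer than $\eps|T|$ $G_i$-neighbours in $T$; let them form $S_i$. By double counting, at least half the vertices of $T$ have at most $2\eps s$ $G_i$-neighbours in $S_i$. Let $V_i$ consist of those among them that lie outside $S_i$. Since $|T|\ge\eps^2\beta\sqrt n\ge4s$, we have $|V_i|\ge|T|/2-s\ge|T|/4$, as required.

Some $q$ of the graphs $G_i$ are the same. In that graph, the union $S$ of the corresponding sets $S_i$ has $qs$ vertices and spans at most
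\[
q\binom s2+\binom q2\cdot2\eps s^2\le\frac32\eps|S|^2
\]
edges. This contradicts \eqref{eq:dense}.
\end{proof}

\subsection{Probabilistic tools}

Consider a random variable $Y=c_0+\sum_{v\in X}c_v$, where $X$ is a random subset of a finite set $R$ and the coefficients are fixed real numbers. If the elements of $R$ are included in $X$ independently, with any probabilities, then
\begin{equation}\label{eq:var}
\Var Y\le\frac14\sum_{v\in R}c_v^2.
\end{equation}
For anticoncentration we use the Erd\H os--Littlewood--Offord inequality~\cite{Erd45}.

\begin{thm}\label{thm:ELO}
If $X$ is a uniformly random subset of $R$, and $k\ge1$ of the coefficients $c_v$ with $v\in R$ are nonzero, then $\Pr(Y=0)\le\binom{k}{\lfloor k/2\rfloor}2^{-k}\le k^{-1/2}$.
\end{thm}

\subsection{Switching analysis}

A sequence of sets $I_0,\dots,I_\tau$ is an \emph{ascending chain} if each set arises from the previous one by adding one element, and a \emph{descending chain} if each arises by deleting one element.

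\begin{lem}\label{lem:chain}
For $I\subseteq[m]$ let
\[
F(I)=c_0+\sum_{i\in I}c_i+\sum_{\{i,j\}\in\binom I2}c_{ij},
\]
where the coefficients are real and all $|c_{ij}|\le2$. Then there is an ascending or descending chain $I_0,\dots,I_\tau$ of subsets of $[m]$ with $\tau\ge m/3$ and
\[
\sum_{t=1}^\tau\bigl(F(I_{t-1})-F(I_t)\bigr)_+^2\le\tau m.
\]
\end{lem}

\begin{proof}
Start from $\emptyset$ and add elements one at a time, for as long as this can be done without decreasing $F$. Call the final set $I$. Next start from $[m]$ and delete elements not in $I$ one at a time, for as long as this can be done without increasing $F$. Call the final set $J\supseteq I$. The first process, and the second read backwards, are ascending chains along which $F$ never decreases. So we are done unless $\tau:=|J\setminus I|>m/3$.

For $K\subseteq[m]$ write
\[
\partial_i(K)=F(K\cup\{i\})-F(K\setminus\{i\})=c_i+\sum_{j\in K\setminus\{i\}}c_{ij}.
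\]
As both processes have stopped, $\partial_i(I)<0$ and $\partial_i(J)<0$ for all $i\in J\setminus I$. Give the elements $i\in J\setminus I$ independent uniform labels $\theta_i\in[0,1]$, and descend from $J$ to $I$ by deleting them in decreasing order of label. If $i$ is deleted at step $t$, then $F(I_{t-1})-F(I_t)$ equals
\[
Y_i=\partial_i\bigl(I\cup\{j\in J\setminus I:\theta_j<\theta_i\}\bigr).
\]
Conditional on $\theta_i$, each other $j\in J\setminus I$ satisfies $\theta_j<\theta_i$ independently with probability $\theta_i$. So $Y_i$ has conditional mean $(1-\theta_i)\partial_i(I)+\theta_i\partial_i(J)<0$, and conditional variance at most $m$ by \eqref{eq:var}. It follows that $\E[(Y_i)_+^2]\le m$. Summing over $i\in J\setminus I$, we see that some choice of labels gives the required chain.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It is convenient to let the order of our subgraphs be random. The theorem reduces to the following statement.

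\begin{lem}\label{lem:per-order}
There are an integer $h\ge0$ and a random integer $L\ge0$ such that, for every integer $0\le p\le n/4$,
\[
\E|\Psi(L+p,G)|+\E|\Psi(L+h+p,G)|=\Omega(n^{3/2}).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Lemma~\ref{lem:per-order}]
For every outcome of $L$,
\[
2|\Psi(G)|\ge\sum_{0\le p\le n/4}\bigl(|\Psi(L+p,G)|+|\Psi(L+h+p,G)|\bigr),
\]
and the right-hand side has expectation $\Omega(n^{5/2})$.
\end{proof}

We need two ingredients, which are proved in Sections~\ref{sec:drift} and~\ref{sec:local}. The first supplies the gain at each step of the switching sequence.

\begin{lem}\label{lem:drift}
There are $c=c(C)\in(0,1)$ and disjoint vertex sets $A,B,D$, with $|A|,|B|\ge cn$ and $|A\cup B\cup D|\le n/2$, such that $d_D(b)-d_D(a)\ge4c\sqrt n$ for all $a\in A$ and $b\in B$.
\end{lem}

The second supplies many edge counts close to that of a random set.

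\begin{lem}\label{lem:local}
Let $R$ be a rich set of size $r\ge n^{9/10}$, and let $W$ be a fixed vertex set disjoint from $R$. Let $X$ be a uniformly random subset of $R$, and put $U=W\cup X$. Then
\[
\E\bigl|\{z\in\Psi(|U|,G):|z-e(U)|<4\sqrt r\}\bigr|\ge\kappa\sqrt r,\qquad\text{where }\kappa=\eps^2/128.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:per-order}]
Take $c,A,B,D$ from Lemma~\ref{lem:drift} and put $\lambda=c\sqrt n$. Apply Lemma~\ref{lem:rich} to any $\lfloor(\kappa\lambda/2)^2\rfloor$ vertices outside $A\cup B\cup D$. This gives a rich set $R$ whose size $r$ satisfies
\begin{equation}\label{eq:r}
r=\Omega(n)\qquad\text{and}\qquad\sqrt r\le\kappa\lambda/2.
\end{equation}
In particular $r\le\min\{cn,n/4\}$, and the integer $\rho=\lceil4\sqrt r\rceil$ satisfies $2\rho\le\lambda$. Let $X$ be a uniformly random subset of $R$, and set $L=r+|X|$ and $h=|D|$. Given $p\le n/4$, fix a set $P$ of $p$ vertices outside $A\cup B\cup D\cup R$.

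We first build the switching sequence. Choose distinct vertices $a_1,\dots,a_r\in A$ and $b_1,\dots,b_r\in B$. For $I\subseteq[r]$ define
\[
Z_I=\{b_i:i\in I\}\cup\{a_i:i\in[r]\setminus I\},\qquad
F(I)=e(P\cup Z_I)+\tfrac12e(Z_I,R)+\tfrac12e(Z_I,D).
\]
Each edge contributes to $F(I)$ an amount depending on the membership in $I$ of at most two indices. So $F$ has the form required in Lemma~\ref{lem:chain}, with
\[
c_{ij}=e(\{a_i,a_j\})+e(\{b_i,b_j\})-e(\{a_i,b_j\})-e(\{b_i,a_j\})\in[-2,2].
\]
We obtain a chain $I_0,\dots,I_\tau$ with $\tau\ge r/3$ such that the numbers $g_t=(F(I_{t-1})-F(I_t))_+$ satisfy $\sum_tg_t^2\le\tau r$. Put
\[
(\sigma,W_t)=\begin{cases}
(+1,\ P\cup Z_{I_t}\cup D)&\text{if the chain is ascending,}\\
(-1,\ P\cup Z_{I_t})&\text{if the chain is descending.}
\end{cases}
\]
The sets $W_t$ do not depend on $X$. All the sets $W_t\cup X$ have the same size $\ell$, which is $L+h+p$ in the first case and $L+p$ in the second. It suffices to show that $\E|\Psi(\ell,G)|=\Omega(n^{3/2})$.

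Let $e_t=e(W_t\cup X)$. Up to an additive term that does not depend on $t$, this equals
\[
F(I_t)+\tfrac\sigma2e(Z_{I_t},D)+\bigl(e(Z_{I_t},X)-\tfrac12e(Z_{I_t},R)\bigr).
\]
Suppose that step $t$ adds or deletes the index $i$. In both cases the middle term increases by $\frac12(d_D(b_i)-d_D(a_i))\ge2\lambda$. The last term changes by a random amount $\zeta_t$, equal to $\sigma(d_X(b_i)-d_X(a_i))$ minus its mean, and $\E\zeta_t^2\le r/4$ by \eqref{eq:var}. Thus
\[
e_t-e_{t-1}\ge2\lambda-g_t-|\zeta_t|.
\]
Let $\omega_t=\bigl((e_{t-1}+\rho)-(e_t-\rho)\bigr)_+$. This is the amount by which the window of radius $\rho$ around $e_t$ fails to lie above the previous window. Using $2\rho\le\lambda$ and the inequality $(x-\lambda)_+\le x^2/(4\lambda)$, we get
\[
\omega_t\le(g_t+|\zeta_t|-\lambda)_+\le\frac{g_t^2+\zeta_t^2}{2\lambda}.
\]
Together with \eqref{eq:r}, this gives
\begin{equation}\label{eq:overlap}
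\E\sum_{t=1}^\tau\omega_t\le\frac{\tau r+\tau r/4}{2\lambda}\le\frac{\tau r}\lambda\le\frac{\tau\kappa\sqrt r}2.
\end{equation}

It remains to add up the windows. For an integer $x$, let $\phi(x)$ be the number of elements of $\Psi(\ell,G)$ that are at most $x$. Since these elements are integers, $\phi(x)-\phi(y)\ge-(y-x)_+$ for all integers $x,y$. Let $\nu_t=\phi(e_t+\rho)-\phi(e_t-\rho)$. Lemma~\ref{lem:local}, with $W=W_t$, shows that $\E\nu_t\ge\kappa\sqrt r$. Moreover,
\[
\phi(e_t+\rho)-\phi(e_{t-1}+\rho)=\nu_t+\phi(e_t-\rho)-\phi(e_{t-1}+\rho)\ge\nu_t-\omega_t.
\]
Summed over $t$, the left-hand side telescopes to at most $|\Psi(\ell,G)|$. Taking expectations and using \eqref{eq:overlap},
\[
\E|\Psi(\ell,G)|\ge\tau\kappa\sqrt r-\frac{\tau\kappa\sqrt r}2\ge\frac{\kappa r^{3/2}}6=\Omega(n^{3/2}).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:drift}}\label{sec:drift}

By Lemma~\ref{lem:rich} there is a rich set $Q$ with $|Q|=\Omega(n)$ and $|Q|\le n/2$. Let $D$ be a uniformly random subset of $Q$. For all but at most $4s|Q|$ of the pairs $(u,v)\in Q^2$, the vertex $u$ splits $Q$ and $v$ splits $N_Q(u)$. For such a pair we have $|N_Q(u)\setminus N(v)|\ge\eps^2|Q|$, so $\Pr(d_D(u)=d_D(v))=O(n^{-1/2})$ by Theorem~\ref{thm:ELO}.

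The expected number of pairs $(u,v)\in Q^2$ with $d_D(u)=d_D(v)$ is therefore $O(n^{3/2})$. With probability at least $2/3$ this number is at most three times its expectation, and with probability at least $1/2$ we have $|D|\le|Q|/2$. Fix a set $D$ with both properties.

Sort $Q\setminus D$ in increasing order of $d_D$, and cut it into three consecutive parts $A,M,B$ whose sizes differ by at most one. Each part has size $\Omega(n)$. If $d_D$ takes $k$ values on $M$, then by the Cauchy--Schwarz inequality at least $|M|^2/k$ pairs $(u,v)\in M^2$ have $d_D(u)=d_D(v)$. Hence $k=\Omega(\sqrt n)$. Since $d_D(b)-d_D(a)\ge k-1$ for all $a\in A$ and $b\in B$, the lemma holds with a sufficiently small $c$.\qed

\subsection{Proof of Lemma~\ref{lem:local}}\label{sec:local}

For $v\in R$ let $w(v)=\E d_U(v)\in[0,n]$, and put $k=\lfloor\eps^2\sqrt r/8\rfloor$. We greedily choose pairs $(x_1,y_1),\dots,(x_k,y_k)$, each consisting of two different vertices of $R$, such that for all $j$:
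\begin{enumerate}
\item[(i)] $|w(x_j)-w(y_j)|\le\sqrt r$;
\item[(ii)] the set $T_j=N_R(y_j)\setminus N(x_j)$ has size at least $\eps^2r$;
\item[(iii)] $y_j$ splits $T_i$ for every $i<j$.
\end{enumerate}
At step $j$, richness shows that at least $r-2sk\ge r/2$ vertices of $R$ split all of $R,T_1,\dots,T_{j-1}$. By the pigeonhole principle, at least $r^{3/2}/(4n)>2s+1$ of them have their values of $w$ in a common interval of length $\sqrt r$. Let $y_j$ be one of these. Then $|N_R(y_j)|\ge\eps r$, so by richness another one splits $N_R(y_j)$; call it $x_j$. This pair satisfies (i)--(iii).

Now define
\[
Y_j=d_U(y_j)-d_U(x_j)-e(\{x_j,y_j\}).
\]
If $x_j\in X$ and $y_j\notin X$, then replacing $x_j$ by $y_j$ in $U$ shows that $e(U)+Y_j\in\Psi(|U|,G)$. Call $j$ \emph{good} if $x_j\in X$, $y_j\notin X$ and $|Y_j|<4\sqrt r$. By (i) and \eqref{eq:var} we have $\E Y_j^2\le(\sqrt r+1)^2+r/4\le2r$, so $\Pr(|Y_j|\ge4\sqrt r)\le1/8$ by Markov's inequality. Hence each $j$ is good with probability at least $1/4-1/8=1/8$.

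Each $Y_j$ has the form $c_0+\sum_{v\in X}c_v$. For $i<j$, a vertex $v\in T_i\setminus N(y_j)$ has coefficient $1$ in $Y_i$ and coefficient at most $0$ in $Y_j$. By (ii) and (iii) there are at least $\eps^3r$ such vertices, so Theorem~\ref{thm:ELO} gives
\[
\Pr(Y_i=Y_j)\le(\eps^3r)^{-1/2}\le\frac1{8k}.
\]
The number of distinct values $Y_j$ with $j$ good is at least the number of good indices minus the number of pairs $i<j$ with $Y_i=Y_j$. Its expectation is therefore at least
\[
\frac k8-\binom k2\frac1{8k}=\frac{k+1}{16}\ge\frac{\eps^2\sqrt r}{128},
\]
which proves the lemma.\qed

\section{Concluding remarks}\label{sec:concluding}

The only property of $G$ that we used is \eqref{eq:dense}. So the proof gives $|\Psi(G)|=\Omega(n^{5/2})$ for any graph in which all sets of at least $n^{1/3}$ vertices have edge density uniformly bounded away from $0$ and $1$, with a constant depending only on the density bounds.

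Like the argument in~\cite{KS19}, ours does not say which orders $\ell$ have $|\Psi(\ell,G)|=\Omega(n^{3/2})$. There are two reasons: the size of $X$ is random, and the direction of the chain decides whether $D$ is included. It would be interesting to have an equally short argument for every prescribed $\ell$ with $\ell/n$ bounded away from $0$ and $1$.

\end{document}
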